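\documentclass[a4paper]{article}

\usepackage{microtype}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\etal}{\textit{et al.}\ }

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\title{Exponential lower bounds for Random-Jump and other large-step policy iteration rules on abstract cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In one step, \emph{policy iteration} may switch any set of improvable states. The Random-Jump rule, proposed by Mansour and Singh in 1999, switches each of them with probability $1/2$. On Acyclic Unique Sink Orientations (AUSO) of the $n$-cube it is known to take at most about $(3/2)^n$ expected steps, and it has been open whether it is in fact subexponential, like Random-Facet. We show that it is not: there are AUSO on which Random-Jump takes $2^{\Omega(n)}$ steps with overwhelming probability.
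Our main result is that no way of choosing large steps does better. \emph{Every} rule that always switches at least a $\delta$ fraction of the improvable states needs $2^{\Omega(\delta^4 n)}$ steps on some AUSO, even if it is randomized and has unlimited memory and computing power. For constant $\delta$ this is tight up to the constant in the exponent.
\end{abstract}

\section{Introduction} \label{sec:intro}
Policy iteration is a standard method for solving Markov decision processes (MDP) and turn-based stochastic games, and no variant of it is known to be polynomial in general. The method evaluates the current policy, finds the states at which a change of action would be an improvement, and switches some of them. Switching one state at a time corresponds to the simplex algorithm. Unlike the simplex algorithm, however, policy iteration can switch many states at once and still be sure of progress.

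This paper is about rules that use this freedom. The oldest one is due to Howard \cite{howard} and switches \emph{all} improvable states. Mansour and Singh \cite{ms99} proposed a randomized alternative, now called \emph{Random-Jump} or switch-half, which tosses a fair coin for each improvable state. One can think of many others. A rule could switch the third of the improvable states that have been switched least often, or it could compute from its entire history which half is the most promising. We call a rule \emph{$\delta$-jumping} if it always switches at least a $\delta$ fraction of the improvable states.

We prove \emph{exponential lower bounds} on abstract cubes for Random-Jump and, for each constant $\delta>0$, for all $\delta$-jumping rules.

\subparagraph*{Unique Sink Orientations} (USO), studied systematically since Szab\'o and Welzl \cite{sw01}, are the orientations of the hypercube in which each face has exactly one sink. Take a nondegenerate MDP, or a game seen from one player's side, with $n$ states and two actions per state. Its policies are the vertices of the $n$-cube, and directing every edge towards the better policy gives an acyclic USO (AUSO) whose sink is optimal. The improvable states are the outgoing edges of the current vertex. A step of policy iteration is a \emph{jump} to another vertex of the face that these edges span.

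This structure alone is enough for subexponential algorithms. G\"artner \cite{g02} showed that the Random-Facet rule of Kalai \cite{kalai} and of Matou\v{s}ek, Sharir and Welzl \cite{msw}, which makes one switch at a time, needs at most $e^{2\sqrt n}$ expected steps on any AUSO. Hansen and Zwick \cite{hz26} recently gave a sink-finding algorithm with $e^{\sqrt{(2+o(1))n}}$ expected queries.

\subparagraph{Prior work and open questions.}
For Howard's rule, Mansour and Singh \cite{ms99} proved an upper bound of $O(2^n/n)$, and Hollanders \etal \cite{hgdj} improved the constant. Schurr and Szab\'o \cite{ss05} proved a lower bound of $\Omega(2^{n/2})$ on AUSO. Exponential lower bounds followed for parity games \cite{f09}, for MDP \cite{fearnley} and, recently, for deterministic MDP \cite{zy26}. These constructions rely on knowing exactly where each jump lands.

Random-Jump has much better upper bounds. Mansour and Singh proved $O(1.72^n)$ expected steps, and Hansen, Paterson and Zwick \cite{hpz} lowered this to about $(3/2)^n$ on AUSO. In the other direction, Friedmann \cite{fthesis} obtained a lower bound from the Random-Edge constructions of \cite{fhz}. Its exponent is a power of $n$ smaller than one, as are, up to logarithmic factors, those of the AUSO lower bounds for Random-Edge in \cite{ms06} and \cite{hz16}. This leaves open whether Random-Jump is truly exponential, or whether randomization helps it as much as it helps Random-Facet.

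The same question can be asked of the whole approach: is there any rule that makes large steps and is subexponential on AUSO? Lower bounds for classes of pivot rules, such as those of Disser \etal \cite{dlmm}, restrict the way in which the rule uses its information. Without such a restriction, we are aware of nothing in the literature beyond the almost quadratic bound of Schurr and Szab\'o \cite{ss04} for deterministic algorithms.

\subparagraph{Our results.}
We answer both questions. With Theorem~\ref{thm:rj}, we show that Random-Jump takes $2^{\Omega(n)}$ steps on some $n$-dimensional AUSO, except with exponentially small probability. The proof is short and serves as a warm-up.

With Theorem~\ref{thm:main}, our main result, we show that every $\delta$-jumping rule takes $2^{\Omega(\delta^4 n)}$ steps on some AUSO. One distribution of instances works for all these rules, whatever memory, randomness or computation they use. No rule takes more than $2^n$ steps, so for constant $\delta$ the worst case of \emph{every} $\delta$-jumping rule is $2^{\Theta(n)}$. Some condition on $\delta$ is necessary, since Random-Facet is $(1/n)$-jumping. In fact, the theorem shows that a $\delta$-jumping rule can match the $2^{O(\sqrt n)}$ bound of Random-Facet only if $\delta=O(n^{-1/8})$. Corollary~\ref{cor:p} treats Random-Jump with a biased coin.

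\subparagraph{Our methods.}
Our construction resembles the lower bound of Thomas \cite{thomas} for Zadeh's rule. That rule is obliged to use all directions evenly, and Thomas turns the obligation against it. He builds a trap that supplies the rule with \emph{balancing moves}, which meet the obligation without leading out of the trap. He also reorients a face uniformly, so that the face carries the rule back to where it began.

Our rules have a different obligation, namely to make many switches, and we exploit it in a similar way. We take the cube in which all edges point to the sink, and we reverse many disjoint faces. Inside such a face, a few outgoing edges lead towards the sink, and the others are balancing moves that lead away from it. A $\delta$-jumping rule that comes close to the sink can only fill its quota with balancing moves.

The main difference from \cite{thomas}, and from the earlier constructions \cite{ss05,ms06,hz16}, is that ours is not inductive. In an induction, a constant number of new coordinates cannot hold a randomized rule for long, and paying for more coordinates at each level is what makes the bounds of \cite{ms06,hz16} subexponential. We place exponentially many traps side by side. Each uses a linear number of coordinates, but these are shared, because the traps are built on almost disjoint sets. Families of such sets are standard in coding theory. The tool for reversing faces is the Reorientation lemma of \cite{ss04}. Its one-dimensional case, reversing a matching of the uniform cube, is a classical source of USO \cite{sw01,m06}.

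\subparagraph{Lower bounds on AUSO.}
We do not claim that our orientations come from MDP or games. What the results show is that a subexponential bound for any of these rules would have to use more than acyclicity and unique sinks, which suffice for the bounds of \cite{g02,hpz,hz26}. Note also that we bound the number of jumps. The rule may even be told where the sink is.

\section{Preliminaries} \label{sec:prel}
Write $[n]=\{1,\ldots,n\}$. The vertices of the $n$-cube $Q^n$ are the subsets of $[n]$, and $\oplus$ denotes symmetric difference. For $D\subseteq[n]$ and a vertex $v$, the face through $v$ spanned by $D$ is
\[F(D,v)=\{u \mid v\setminus D\subseteq u\subseteq v\cup D\}.\]
Given an orientation of the edges, the \emph{outmap} $s(v)$ is the set of coordinates $k$ for which the edge between $v$ and $v\oplus\{k\}$ leaves $v$. An acyclic orientation of $Q^n$ with a unique sink in every face is an \emph{$n$-AUSO}. The basic example is the \emph{uniform} orientation $s(v)=v$, in which every edge points towards $\emptyset$.

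A \emph{rule} moves a token on an AUSO from a given starting vertex. When the token is at $v$, the rule is told $s(v)$. If this set is empty, the run is over. Otherwise the rule picks $J\subseteq s(v)$ and moves the token to $v\oplus J$; this is one \emph{step}. We say that the step \emph{deletes} the coordinates in $J\cap v$ and \emph{inserts} those in $J\setminus v$. The choice of $J$ may depend in any way on the history of the run and on random bits. The rule is \emph{$\delta$-jumping} if always $|J|\ge\delta|s(v)|$.

Every face of a USO also has a unique source \cite{sw01}, and $v$ is the source of $F(s(v),v)$. In an AUSO there is therefore a directed path from $v$ to $v\oplus J$. So a run has fewer than $2^n$ steps with $J\neq\emptyset$.

We use Hoeffding's inequality \cite{hoeffding}: a sum of $g$ independent $0/1$ variables exceeds its mean by $\varepsilon g$ or more with probability at most $e^{-2\varepsilon^2g}$, and the same holds for deviations below the mean.

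We need two building tools. The first says that a face may be reoriented freely if all its vertices look the same from outside.

\begin{lemma}[Reorientation \cite{ss04}] \label{lem:reorientation}
Let $s$ be the outmap of a USO, and let $F=F(D,v)$ be a face on which $s(u)\setminus D$ is constant. If the edges inside $F$ are reoriented according to any USO of $F$, the result is a USO.
\end{lemma}

The second tool is the one we work with. We want to divide some of the vertices into classes, give each class a \emph{target} vertex, and point all edges at a vertex towards the target of its class. The lemma allows this under one condition: of the coordinates that an earlier vertex is offered for deletion, at least one must be missing from both the later vertex and its target.

\begin{lemma}[Trap] \label{lem:trap}
Let $V_1,\ldots,V_L$ be sets of vertices of $Q^n$, possibly empty, and let $D_1,\ldots,D_L\subseteq[n]$. Suppose that
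\begin{equation} \label{eq:trap}
v\setminus D_i\ \not\subseteq\ w\cup D_j\qquad\text{for all } i<j,\ v\in V_i,\ w\in V_j .
\end{equation}
Then there is an $n$-AUSO with $s(v)=v\oplus D_i$ for all $i$ and all $v\in V_i$.
\end{lemma}
\begin{proof}
For $v\in V_i$, call the face $F(D_i,v)$ a \emph{gadget} of index $i$. Define the \emph{rank} of an arbitrary vertex $u$ as the least $i$ such that $v\setminus D_i\subseteq u$ for some $v\in V_i$. If there is no such $i$, the rank is $L+1$, and we put $D_{L+1}=\emptyset$.

A vertex $u$ in a gadget of index $j$ satisfies $w\setminus D_j\subseteq u\subseteq w\cup D_j$ for some $w\in V_j$. By \eqref{eq:trap}, its rank is exactly $j$. Hence gadgets of different indices are disjoint. Gadgets of the same index are parallel faces, so they are equal or disjoint.

Start with the uniform orientation, and reverse all edges inside each gadget, one gadget at a time. When the turn of $F(D_i,v)$ comes, no edge incident to it has been changed. So $s(u)\setminus D_i=v\setminus D_i$ on this face, and Lemma~\ref{lem:reorientation} applies. The result is a USO in which every vertex $u$ of a gadget of index $i$ has the outmap $(u\setminus D_i)\cup(D_i\setminus u)=u\oplus D_i$.

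It remains to prove acyclicity. For a vertex $u$ of rank $i$, let
\[\Phi(u)=\bigl(\,i,\ -|u\setminus D_i|,\ \pm|u\cap D_i|\,\bigr),\]
with the sign $+$ if $u$ lies in a gadget and $-$ otherwise. We claim that $\Phi$ increases lexicographically along every edge. A reversed edge inserts a coordinate of $D_i$ inside a gadget of index $i$. It keeps the first two entries and increases the third. Any other edge deletes a coordinate $k$, which cannot lower the rank. Suppose that both its ends have rank $i$. If $k\notin D_i$, the second entry increases. If $k\in D_i$, then neither end lies in a gadget, because that gadget would have index $i$ and would contain the edge. So the second entry stays the same and the third increases.
\end{proof}

\section{A warm-up: Random-Jump} \label{sec:rj}
\begin{theorem} \label{thm:rj}
There is a constant $c>0$ such that, for all large $n$, there is an $n$-AUSO on which Random-Jump, from a suitable starting vertex, takes at least $2^{cn}$ steps with probability at least $1-2^{-cn}$.
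\end{theorem}

This section proves the theorem and shows how Lemma~\ref{lem:trap} is used. We do not optimize $c$.

\subparagraph{The rule.}
At a vertex $v$, Random-Jump puts each coordinate of $s(v)$ into $J$ independently with probability $1/2$. If $s(v)=v\oplus D$, there is another way to describe the step: each of the $n$ coordinates is, independently with probability $1/2$, overwritten by its value in $D$.

\subparagraph{The construction.}
We show the token a new target at every step. It covers half of the way to each target, while the traces of the older targets fade.

Let $g=2\lfloor n/80\rfloor$ and $T=\lfloor e^{g/2000}\rfloor$. Arrange $40g$ of the coordinates in $g$ rows of $40$. Form sets $G_0,\ldots,G_T$ by choosing, independently for each set, one uniformly random coordinate from every row. Two of these sets share more than $g/20$ coordinates with probability at most $e^{-g/800}$. There are at most $T^2\le e^{g/1000}$ pairs. So we can fix the sets such that
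\begin{equation} \label{eq:code}
|G_i|=g\qquad\text{and}\qquad |G_i\cap G_j|\le 0.05g\quad\text{for } i\ne j .
\end{equation}
For $1\le t\le T$, let the class $V_t$ have the target $D_t=G_t$ and consist of the vertices $v$ with
\[|v\cap G_{t-1}|\ge0.46g\qquad\text{and}\qquad|v\cap G_j|\le0.34g\quad\text{for all } 0\le j\le t-2 .\]
Let $t<u$, $v\in V_t$ and $w\in V_u$. By \eqref{eq:code}, the set $v\setminus G_t$ contains at least $0.41g$ coordinates of $G_{t-1}$. Since $t-1\le u-2$, the set $w\cup G_u$ contains at most $0.39g$ of them. Thus \eqref{eq:trap} holds, and Lemma~\ref{lem:trap} gives our AUSO. The starting vertex $v_1$ is any subset of $G_0$ of size $g/2$.

\subparagraph{Step-by-step analysis.}
Consider the process in which $v_{t+1}$ arises from $v_t$ by overwriting each coordinate, independently with probability $1/2$, by its value in $G_t$.
\begin{enumerate}[(1)]
\item For fixed $t$, the events $k\in v_t$ are independent over the coordinates $k$, and
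\[\Pr[k\in v_t]=2^{-(t-1)}\,\mathbf 1[k\in v_1]+\sum_{i=1}^{t-1}2^{-(t-i)}\,\mathbf 1[k\in G_i].\]
The coefficients on the right sum to $1$.

\item Sum this over $k\in G_j$, where $0\le j<t$. The term that belongs to $G_j$ (to $v_1$, if $j=0$) contributes $2^{-(t-j)}g$. By \eqref{eq:code}, the others contribute at most $0.05g$ in total. So the mean of $|v_t\cap G_j|$ is at least $0.5g$ for $j=t-1$ and at most $0.3g$ for $j\le t-2$.

\item By Hoeffding's inequality, each condition in the definition of $V_t$ fails for $v_t$ with probability at most $e^{-0.0032g}$. There are at most $T^2$ conditions in all. Hence $v_t\in V_t$ for all $t\le T$, except with probability at most $e^{-g/500}$.

\item As long as $v_t\in V_t$, we have $s(v_t)=v_t\oplus G_t$, and the process is a run of Random-Jump. Moreover $|s(v_t)|\ge0.41g$, so $v_t$ is not the sink.
\end{enumerate}
The run therefore has at least $T$ steps with probability at least $1-e^{-g/500}$, which proves Theorem~\ref{thm:rj}. It does not matter whether the rule is allowed to pick $J=\emptyset$, since this happens in these steps with probability at most $T2^{-0.41g}$.

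\section{Exponential lower bound for all $\delta$-jumping rules} \label{sec:main}
\begin{theorem} \label{thm:main}
There are constants $c,C>0$ such that the following holds whenever $n\ge2$, $0<\delta\le1$ and $\delta^4n\ge C\log n$. There is a random $n$-AUSO, with a starting vertex, on which every $\delta$-jumping rule takes at least $2^{c\delta^4n}$ steps with probability at least $1-2^{-c\delta^4n}$.

Consequently, for every $\delta$-jumping rule there is a fixed $n$-AUSO and a fixed starting vertex for which the same holds, with the probability taken over the random bits of the rule.
\end{theorem}

The second statement follows from the first by averaging, so we prove the first.

The construction of Section~\ref{sec:rj} is not enough, because a rule that chooses its switches has two ways out. It can make deletions only, and reach $\emptyset$. It can also hold on to old coordinates and collect new ones, until it returns to a part of the cube that acyclicity forbids. Against the first, we offer only a bounded number of deletions, next to a long window of insertions. Against the second, we limit the number of old coordinates that the token can carry, and we choose future windows at random, so that the rule cannot prepare for them.

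\subparagraph{Parameters.}
Let $K=\lceil1/\delta\rceil$ and $r=\lfloor n/(9600K^4)\rfloor$, and put
\begin{gather*}
h=2Kr,\qquad b=h-r,\qquad m=8Kh=16K^2r,\qquad q=200K^2,\\
T=\lfloor2^{r/4}\rfloor,\qquad N=(T+2)m .
\end{gather*}
Here $h$ will be the number of deletions on offer, $b$ the number of old coordinates that the token may carry, and $m$ the length of a window. Since $K\le2/\delta$, for large enough $C$ we have $r=\Omega(\delta^4n)$ and $3m\le 3n\le2^{r/4}$. It therefore suffices to show that the rule takes at least $T$ steps with probability at least $1-2^{-r/4}$. About the rule we use only that $|J|\ge|s(v)|/K$.

\subparagraph{The construction.}
We have $3mq\le n$, so we can choose $3m$ disjoint rows of $q$ coordinates each, numbered $0,\ldots,3m-1$. For $1\le i<N+m$, let $a_i$ be a uniformly random coordinate of row $i\bmod 3m$, with all choices independent. We call $i$ a \emph{position}. Any $3m$ consecutive positions hold distinct coordinates. For $1\le t\le N$, the $t$th \emph{window} is
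\[W_t=\{a_t,a_{t+1},\ldots,a_{t+m-1}\}.\]
We call a vertex $v$ \emph{valid}, with \emph{tail} $t\le N-m$, if it has the following three properties.
\begin{enumerate}[(i)]
\item $|v\setminus W_t|\le b$, and $|v\setminus W_u|>b$ for all $t<u\le N$.
\item $|v\cap W_t|\ge r$.
\item $|v\cap W_i|<r$ for all $t+m\le i\le N$.
\end{enumerate}
Property (i) says that $W_t$ is the last window that contains all but $b$ coordinates of $v$. In particular, $v$ determines its tail. Property (iii) says that $v$ has little in common with the future.

By (ii), we can define the \emph{front} of $v$ as the least position $f$ for which $\{a_t,\ldots,a_f\}$ contains $r$ coordinates of $v$. It satisfies $t\le f<t+m$. The target of $v$ is the rest of the window,
\[D_{t,f}=\{a_{f+1},\ldots,a_{t+m-1}\},\]
which may be empty. From the point of view of $v$, the sequence looks like this:
\[
\underbrace{\ \cdots\ a_{t-1}\ }_{\text{past}}\
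\underbrace{\ a_t\ \cdots\ a_f\ }_{r\text{ deletions on offer}}\
\underbrace{\ a_{f+1}\ \cdots\ a_{t+m-1}\ }_{\text{insertions on offer}}\
\underbrace{\ a_{t+m}\ \cdots\ }_{\text{future}}
\]
The coordinates of $v$ outside $W_t$ are offered for deletion too. There are exactly $b$ of them, by (i) and because $|v\setminus W_{t+1}|\le|v\setminus W_t|+1$. Hence every valid vertex satisfies
\begin{equation} \label{eq:h}
|v\setminus D_{t,f}|=b+r=h .
\end{equation}

\begin{lemma} \label{lem:auso}
For every outcome of the sequence $(a_i)$, there is an $n$-AUSO in which $s(v)=v\oplus D_{t,f}$ for every valid vertex $v$, where $t$ is the tail and $f$ the front of $v$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:trap}. There is one class for each pair $(t,f)$, and the classes are ordered lexicographically. Let $v$ and $w$ be valid, with pairs $(t,f)<(t',f')$ and targets $D$ and $D'$. We need a coordinate $k\in v\setminus D$ that is not in $w\cup D'$. There are three cases.

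\emph{Case 1: $t=t'$ and $f<f'$.} The set $\{a_t,\ldots,a_f\}$ contains $r$ coordinates of $v$ and fewer than $r$ of $w$. So it contains some $k\in v\setminus w$. It is disjoint from $D$ and from $D'$.

\emph{Case 2: $t<t'\le f+1$.} By (i), $|v\setminus W_{t'}|>b\ge|w\setminus W_{t'}|$. So some $k\in v\setminus w$ lies outside $W_{t'}$. In this case both $D$ and $D'$ are subsets of $W_{t'}$, so $k$ is in neither.

\emph{Case 3: $t'>f+1$.} The positions of $W_{t'}$ that are smaller than $t+m$ hold coordinates of $D$. Its other positions all belong to the window $W_i$ with $i=\max(t',t+m)$. By (iii), $v\setminus D$ therefore has fewer than $r$ coordinates in $W_{t'}$. By \eqref{eq:h}, it has more than $b$ coordinates outside $W_{t'}$. At most $b$ of these belong to $w$, and none belongs to $D'$.
\end{proof}

Our random instance is the AUSO of Lemma~\ref{lem:auso}, with the starting vertex $W_1$.

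\subparagraph{The behavior of the rule.}
Fix the random bits of the rule, so that it is deterministic. We want to show that the token visits only valid vertices for $T$ steps. Validity depends on the whole sequence $(a_i)$, which makes it awkward to say what the rule knows. We therefore run the rule in a \emph{simulation} that reads the sequence from left to right. Afterwards we show that, with high probability, the simulation is the true run.

Put $t_0=1$ and $v_1=W_1$. For $\ell=1,\ldots,T$, round $\ell$ of the simulation goes as follows.
\begin{itemize}
\item Let $t_\ell$ be the largest $u$ with $t_{\ell-1}\le u\le t_{\ell-1}+m$ and $|v_\ell\setminus W_u|\le b$.
\item If $|v_\ell\cap W_{t_\ell}|<r$, stop. Otherwise compute the front $f_\ell$ of $v_\ell$ in the window $W_{t_\ell}$, as above, and put $D_\ell=D_{t_\ell,f_\ell}$.
\item Tell the rule that the outmap is $v_\ell\oplus D_\ell$. If it makes a step that meets its quota, let $v_{\ell+1}$ be the new vertex. Otherwise stop.
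\end{itemize}
The number $t_\ell$ exists because $u=t_{\ell-1}$ always qualifies. This is clear for $\ell=1$, and later it follows from $v_\ell\subseteq v_{\ell-1}\cup W_{t_{\ell-1}}$. For the same reason $|v_\ell|\le b+m\le2m$. The numbers $t_\ell$ never decrease, and $t_\ell\le1+\ell m\le N-m$.

We call the sequence $(a_i)$ \emph{good} for the rule if every vertex $v_\ell$, $\ell\le T$, that the simulation reaches satisfies
\begin{equation} \label{eq:good}
|v_\ell\cap W_i|<r\qquad\text{for all } t_{\ell-1}+2m\le i\le N .
\end{equation}

\begin{lemma} \label{lem:good}
The sequence is good with probability at least $1-2^{-r/4}$.
\end{lemma}
\begin{proof}
Fix $\ell$ and $i$. Round $j$ of the simulation reads only positions smaller than $t_{j-1}+2m$, and the $t_j$ never decrease. So $a_1,\ldots,a_{i-1}$ determine whether the simulation reaches $v_\ell$ with $t_{\ell-1}+2m\le i$. If it does, they also determine $v_\ell$.

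Condition on these values. The window $W_i$ consists of independent uniform choices from $m$ different rows, so it contains any given $r$ coordinates with probability at most $q^{-r}$. Hence
\[\Pr\bigl[\,|v_\ell\cap W_i|\ge r\,\bigr]\le\binom{2m}{r}q^{-r}\le\Bigl(\frac{2em}{rq}\Bigr)^{r}=\Bigl(\frac{32e}{200}\Bigr)^{r}\le2^{-r}.\]
There are $TN\le3mT^2\le2^{3r/4}$ pairs $(\ell,i)$, and the union bound finishes the proof.
\end{proof}

\subparagraph{Step-by-step analysis.}
Assume that the sequence is good. We prove by induction on $\ell\le T$ that the simulation reaches $v_\ell$, that $v_\ell$ is valid with tail $t_\ell$, and that
\begin{equation} \label{eq:inv}
|v_\ell|\ge3h,\qquad\text{or else}\qquad|v_\ell|\ge2h\ \text{ and }\ |D_\ell|\ge m/2 .
\end{equation}
In words, the token is either far from the sink or about to be pushed away from it.

For $\ell\ge2$, the induction hypothesis and Lemma~\ref{lem:auso} show that the outmaps reported in earlier rounds are those of our AUSO. So the rule does make a step from $v_{\ell-1}$ that meets its quota. Write $v$, $t$, $f$, $D$ for $v_{\ell-1}$, $t_{\ell-1}$, $f_{\ell-1}$, $D_{\ell-1}$. By \eqref{eq:h}, the step deletes at most $h$ coordinates, and it switches at least $(h+|D\setminus v|)/K$. It inserts only coordinates of $D$, and it deletes none of them. For $\ell=1$ we just put $t=t_0$.

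\begin{enumerate}[(1)]
\item \emph{We have $|v_\ell|\ge2h$. If $\ell=1$ or $|D|\ge m/2$, we even have $|v_\ell|\ge3h$.}

For $\ell=1$ we have $|v_1|=m\ge3h$. Let $\ell\ge2$ and $|D|\ge m/2$. The step inserts at least $|D\setminus v|/K-h$ coordinates. These are the balancing moves, and they give
\[|v_\ell|\ \ge\ |D\cap v|+\frac{|D\setminus v|}{K}-h\ \ge\ \frac{|D|}{K}-h\ \ge\ 3h .\]
If $|D|<m/2$, then $|v|\ge3h$ by \eqref{eq:inv}, and so $|v_\ell|\ge2h$.

\item \emph{We have $|v_\ell\cap W_i|<r$ for all $t+m\le i\le N$.}

For $i\ge t+2m$ this is \eqref{eq:good}. Let $t+m\le i<t+2m$. The windows $W_t$ and $W_i$ occupy different positions among $3m$ consecutive ones, so they are disjoint. For $\ell=1$ we are done, as $v_1=W_t$. For $\ell\ge2$ we have $v_\ell\subseteq v\cup W_t$. Hence $|v_\ell\cap W_i|\le|v\cap W_i|<r$, by Property (iii) of $v$.

\item \emph{The vertex $v_\ell$ is valid with tail $t_\ell$.}

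By the choice of $t_\ell$, we have $|v_\ell\setminus W_{t_\ell}|\le b$, and $|v_\ell\setminus W_u|>b$ for $t_\ell<u\le t+m$. For $u>t+m$, Steps (1) and (2) give $|v_\ell\setminus W_u|>2h-r>b$. This is Property (i). Next,
\begin{equation} \label{eq:reserve}
|v_\ell\cap W_{t_\ell}|\ge2h-b\ge2r,
\end{equation}
which gives Property (ii). Property (iii) follows from Step (2), since $t_\ell\ge t$.

\item \emph{If $\ell=1$ or $|D|\ge m/2$, then \eqref{eq:inv} holds.}

This is contained in Step (1). For the remaining two steps, let $\ell\ge2$ and $|D|<m/2$, so that $|v|\ge3h$.

\item \emph{If the step deletes at most $r$ coordinates, then \eqref{eq:inv} holds.}

The step switches at least $h/K=2r$ coordinates. So it inserts at least as many as it deletes, and $|v_\ell|\ge|v|\ge3h$.

\item \emph{If the step deletes more than $r$ coordinates, then \eqref{eq:inv} holds.}

By \eqref{eq:h}, we now have $|v_\ell\setminus D|<h-r=b$. Since $D\subseteq W_{f+1}$ and $t<f+1\le t+m$, it follows that $t_\ell\ge f+1$.

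The positions of $W_{t_\ell}$ from $t+m$ onwards all belong to $W_{t+m}$. By Step (2), they hold fewer than $r$ coordinates of $v_\ell$. By \eqref{eq:reserve}, the earlier positions of $W_{t_\ell}$ hold more than $r$. Thus $f_\ell\le t+m-1$, and
\[|D_\ell|=t_\ell+m-1-f_\ell\ \ge\ t_\ell-t\ \ge\ f+1-t=m-|D|>m/2 .\]
Together with $|v_\ell|\ge2h$, this is \eqref{eq:inv}.
\end{enumerate}

This completes the induction. For a good sequence, $v_1,\ldots,v_T$ are thus the first vertices of the true run. Each has at least $h$ outgoing edges, so none is the sink, and the rule takes at least $T$ steps. Lemma~\ref{lem:good} holds for every choice of the random bits of the rule, and Theorem~\ref{thm:main} follows.

\subparagraph{Two extensions.}
Firstly, the theorem remains true if the rule also sees the objective value of the current vertex. As the objective function, take $\Phi$ from the proof of Lemma~\ref{lem:trap}, which increases along every edge. At a valid vertex it is determined by $t$, $f$ and $|v\cap D_{t,f}|$. The simulation can therefore report it without reading any further positions.

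Secondly, a rule that misses its quota only with tiny probability is covered too. For $0<p\le1$, let Random-Jump$(p)$ switch each outgoing coordinate independently with probability $p$.

\begin{corollary} \label{cor:p}
There is a constant $C'$ such that, if $n\ge2$ and $p^4n\ge C'\log n$, then on some $n$-AUSO, from a suitable starting vertex, Random-Jump$(p)$ takes $2^{\Omega(p^4n)}$ steps with probability $1-2^{-\Omega(p^4n)}$.
\end{corollary}
\begin{proof}
Modify the rule so that it switches all of $s(v)$ whenever its sample has fewer than $p|s(v)|/2$ coordinates. The new rule is $\delta$-jumping for $\delta=p/2$. A valid vertex has $|s(v)|\ge h\ge4r/p$. By the Chernoff bound, the modification takes effect there with probability at most $e^{-ph/8}\le e^{-r/2}$. So, except with probability $2^{-r/4}+Te^{-r/2}$, the first $T$ vertices of the run are valid and the modification takes effect at none of them. In that case the run is one of Random-Jump$(p)$. Averaging gives a fixed instance.
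\end{proof}

\section{Conclusions}
We have shown that Random-Jump, and every rule that switches a constant fraction of the improvable states, can take $2^{\Omega(n)}$ steps on AUSO. Several questions remain. The most important is whether Random-Jump is exponential on MDP or games as well. On AUSO, the base of its growth is still unknown: our lower bound has a base barely above $1$, while the upper bound of \cite{hpz} has base $3/2$. It would also be interesting to find the right dependence on $\delta$, since Theorem~\ref{thm:main} says nothing for $\delta$ between $1/n$ and about $n^{-1/4}$. Finally, our proof uses that the rule cannot see the future windows. We do not know whether, for every constant $\delta>0$, there is an AUSO with a vertex from which \emph{every} sequence of $\delta$-jumps to the sink is exponentially long.

\end{document}
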